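\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{times}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hgt}{\operatorname{ht}}

\title[Locally nilpotent Ore extensions]{Locally nilpotent Ore extensions of rings satisfying a polynomial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a ring satisfying a polynomial identity, let $\sigma$ be an endomorphism of $R$, and let $\delta$ be a $\sigma$-derivation. We prove that $R[x;\sigma,\delta]$ is locally nilpotent if and only if $R[x;\sigma]$ is locally nilpotent. The case $\sigma={\rm id}$ is a theorem of Bell, Madill, and Shinko. The same criterion holds for prime radical rings when $\sigma$ is an automorphism and $\delta$ is $q$-skew. We show that it fails for prime radical rings in general, and that it fails for commutative rings when there are two variables.
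\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be a ring, not necessarily unital, and let $\sigma$ be an endomorphism of $R$. A $\sigma$-derivation is an additive map $\delta\colon R\to R$ with $\delta(ab)=\sigma(a)\delta(b)+\delta(a)b$. The Ore extension $R[x;\sigma,\delta]$ consists of the polynomials $\sum a_ix^i$ over $R$, multiplied according to the rule $xa=\sigma(a)x+\delta(a)$. We write $R[x;\sigma]$ when $\delta=0$ and $R[x;\delta]$ when $\sigma={\rm id}$.

Smoktunowicz and Ziembowski \cite{SZ} found a locally nilpotent ring $R$ for which $R[x;\delta]$ is not even Jacobson radical. Bell, Madill, and Shinko \cite[Theorem 1.1]{BMS} then proved that $R[x;\delta]$ is locally nilpotent whenever $R$ is a locally nilpotent ring satisfying a polynomial identity (a PI ring). Such a ring is \emph{prime radical}, meaning that it has no proper prime ideals, and Greenfeld, Smoktunowicz, and Ziembowski \cite[Theorem 2.3]{GSZ} showed that this weaker hypothesis suffices. Grzeszczuk \cite[Theorem A]{Gr} allowed automorphisms, and any number of variables, provided that the automorphisms form a locally finite family. His result covers all nil PI rings, as well as prime radical rings in which the skew derivations preserve every term of the Baer chain.

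Some condition on $\sigma$ is needed, as was pointed out in \cite{BMS}. Let $R$ be generated by commuting elements $t_i$, $i\in\Z$, subject to $t_i^2=0$, and let $\sigma(t_i)=t_{i+1}$. Then $t_0x\in R[x;\sigma]$ is not nilpotent. Local finiteness, however, is far from necessary. If we also impose $t_it_{i+j}t_{i+2j}=0$ for all $i,j$, then $\sigma$ is still not locally finite, but van der Waerden's theorem shows that $R[x;\sigma]$ is locally nilpotent (compare \cite{Ram}). Our main theorem gives the exact condition.

\begin{thm}\label{thm:PI}
Let $R$ be a PI ring, let $\sigma$ be an endomorphism of $R$, and let $\delta$ be a $\sigma$-derivation. Then $R[x;\sigma,\delta]$ is locally nilpotent if and only if $R[x;\sigma]$ is locally nilpotent.
\end{thm}

In particular, the answer never depends on $\delta$. We do not assume that $\sigma$ is injective, surjective, or locally finite, or that it satisfies any relation with $\delta$. In terms of $R$ and $\sigma$, the condition says that for each finite set $A\subseteq R$ and each $k$ there is an $n$ such that
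\begin{equation}\label{eq:LN}
\sigma^{h_1}(a_1)\cdots\sigma^{h_n}(a_n)=0\quad\text{if } a_i\in A,\ h_1\ge 0,\ 0\le h_{i+1}-h_i\le k.
\end{equation}
This is clear when $R$ is locally nilpotent and $\sigma$ is locally finite, so we recover \cite[Theorem 1.1]{BMS} and the one-variable PI case of \cite{Gr}.

In view of \cite{GSZ}, one would like to replace ``PI'' by ``prime radical''. We can do so in two cases. Call $\delta$ \emph{$q$-skew} if $R$ is an algebra over a commutative ring $\Lambda$, the maps $\sigma$ and $\delta$ are $\Lambda$-linear, and $\delta\sigma=q\sigma\delta$ with $q\in\Lambda$.

\begin{thm}\label{thm:Baer}
Let $R$ be a prime radical ring, let $\sigma$ be an automorphism of $R$ such that $R[x;\sigma]$ is locally nilpotent, and let $\delta$ be a $\sigma$-derivation. Then $R[x;\sigma,\delta]$ is locally nilpotent if either
\begin{enumerate}
\item[(i)] $\delta$ is $q$-skew, or
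\item[(ii)] $R[x;\sigma]$ is prime radical.
\end{enumerate}
\end{thm}

Each part reduces to \cite[Theorem 2.3]{GSZ} when $\sigma={\rm id}$. Without (i) or (ii) the conclusion fails, so for general Ore extensions the polynomial identity does more than make $R$ prime radical. The restriction to one variable is also essential.

\begin{thm}\label{thm:ex}
\begin{enumerate}
\item[(a)] Over every field there is a prime radical algebra $R$, with an automorphism $\sigma$ and a locally nilpotent $\sigma$-derivation $\delta$, such that $R[x;\sigma]$ is locally nilpotent and $R[x;\sigma,\delta]$ is not Jacobson radical.
\item[(b)] There is a commutative $\mathbb{Q}$-algebra $R$, with an automorphism $\sigma$ and a derivation $D$ commuting with $\sigma$, such that $R[x;\sigma]$ is locally nilpotent and $R[x;\sigma][y;D]$, where $D(x)=0$, is not.
\end{enumerate}
\end{thm}

The earlier proofs rely on the fact that words in $\sigma$ and $\delta$ with a bounded number of $\delta$'s move a given element within a finitely generated module. This is no longer true here. We keep the idea from \cite{GSZ} of looking for nested repetitions of blocks, but we find the repetitions by a recurrence argument. For PI rings we then use central elements to separate the powers of $x$, a device familiar from the study of prime ideals in Ore extensions \cite{GL}. The one deep result that we quote is the existence of central polynomials in verbally prime varieties \cite{Be}.

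Section 2 contains the combinatorics on words, Section 3 the proofs of Theorems \ref{thm:PI} and \ref{thm:Baer}, and Section 4 the examples. Throughout, $\N=\{0,1,\ldots\}$ and $R^1=\Z\oplus R$, with $\sigma(1)=1$ and $\delta(1)=0$. The ring $R[x;\sigma,\delta]$ is an ideal of $S:=R^1[x;\sigma,\delta]$. A \emph{$\sigma$-ideal} is an ideal $I$ with $\sigma(I)\subseteq I$. For an ideal $I$ of $R$, the set $I[x]=IS$ is a right ideal of $S$, and it is two-sided if $I$ is stable under $\sigma$ and $\delta$. A PI ring is one that satisfies, for some $d$, an identity
\begin{equation}\label{eq:PI}
X_1\cdots X_d=\sum_{\pi\neq{\rm id}}c_\pi X_{\pi(1)}\cdots X_{\pi(d)},\qquad c_\pi\in\Z.
\end{equation}

\section{Combinatorics on words}

When we expand a product in $S$, each $x$ moves to the right, applying $\sigma$ to the coefficients that it passes. It either reaches the end or is absorbed as a $\delta$. We begin by recording these choices in a word.

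Let $A$ be a finite subset of $R$ and let $\Omega$ be the disjoint union of $A$ and $\{1,2,\ldots,\infty\}$. Let $\omega$ be a word over $\Omega$, indexed by an interval of integers. If $\omega_s\notin A$, we say that an \emph{arc} starts at $s$ and \emph{lands} at $s+\omega_s$. It \emph{passes over} the positions strictly in between. For $i\le p$ with $\omega_p\in A$, put
\[
r(i,p)=\theta_i\theta_{i+1}\cdots\theta_{p-1}(\omega_p),
\]
where $\theta_s=\delta$ if an arc starting at $s$ lands at $p$, $\theta_s=\sigma$ if an arc starting at $s$ passes over $p$, and $\theta_s={\rm id}$ otherwise. Put $v(i,j)=\prod_{p=i}^j r(i,p)$. In such products $p$ increases from left to right, positions with $\omega_p\notin A$ are skipped, and the empty product is $1$.

Given an ideal $N$ of $R$ and $k\in\N$, we call $\omega$ \emph{$(N,k)$-admissible} if any $k+1$ consecutive letters include one from $A$, and $v(i,j)\notin N$ whenever $i\le j$ and $\omega_i\in A$.

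\begin{lem}\label{lem:expand}
Let $N$ and $K$ be ideals of $R$, with $K$ stable under $\sigma$ and $\delta$. Let $\fp$ be an ideal of $S$, let $w\in S$ satisfy $wN\subseteq\fp$, and let $G\subseteq K[x]$ be a finite set with $(wG)^n\not\subseteq\fp$ for all $n$. Then, for some finite $A\subseteq K$ and some $k$, there are arbitrarily long $(N,k)$-admissible words.
\end{lem}

\begin{proof}
Choose $A\subseteq K$ and $k$ so that each $gw$ with $g\in G$ is a sum of monomials $ax^j$ with $a\in A$ and $j\le k$. Call a finite word $\omega$ on $[i,j]$ \emph{complete} if each of its arcs lands at $\infty$ or at a letter of $\omega$ belonging to $A$. In this case put $\langle\omega\rangle=v(i,j)x^e$, where $e$ is the number of letters equal to $\infty$. The Leibniz rule gives
\[
a\langle\omega\rangle=\langle a\omega\rangle\quad(a\in A),\qquad x\langle\omega\rangle=\sum_m\langle m\omega\rangle,
\]
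where $m$ runs over the letters in $\{1,2,\ldots,\infty\}$ for which $m\omega$ is complete.

Fix $n$. As $(wG)^{n+1}\not\subseteq\fp$, there are $g_1,\ldots,g_n\in G$ such that, with $u_0=w$ and $u_s=u_{s-1}g_sw$, we have $u_n\notin\fp$. Let $\omega^{(n)}$ be the empty word. Suppose that $s\ge1$ and that $\omega^{(s)}$ is complete with $u_s\langle\omega^{(s)}\rangle\notin\fp$. Expanding $g_sw\langle\omega^{(s)}\rangle$, we find a complete word $\omega^{(s-1)}=am_1\cdots m_j\omega^{(s)}$, with $a\in A$, $m_i\notin A$ and $j\le k$, such that $u_{s-1}\langle\omega^{(s-1)}\rangle\notin\fp$. Since $u_{s-1}$ ends in $w$, the coefficient of $\langle\omega^{(s-1)}\rangle$ is not in $N$.

Every suffix of $\omega^{(0)}$ that begins with a letter of $A$ is one of $\omega^{(0)},\ldots,\omega^{(n-1)}$. Moreover, $v(i,j)$ is a left factor of $v(i,j')$ for $j\le j'$. Hence $\omega^{(0)}$ is admissible, and its length is at least $n$.
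\end{proof}

The next proof uses the existence of ergodic measures and the theorems of Poincar\'e and Birkhoff \cite{Wa}. The case $\alpha=0$ is an instance of Atkinson's recurrence theorem \cite{At}; we include the short argument.

\begin{prop}\label{prop:rec}
Let $N$ and $K$ be as in Lemma \ref{lem:expand}, let $A\subseteq K$ be finite, and suppose that there are arbitrarily long $(N,k)$-admissible words. Then there are $b_m\in K\setminus N$ and $h_m,g_m\in\N$, for $m\ge0$, such that
\begin{equation}\label{eq:seq}
b_{m+1}\in\sigma^{h_m}(b_m)\,R^1\,\sigma^{h_m+g_m}(b_m),\qquad g_m\ge g_0+\cdots+g_{m-1}.
\end{equation}
\end{prop}

\begin{proof}
Make $\Omega$ compact by letting $n\to\infty$ in the usual way, with all other points isolated. Each $v(i,j)$ is a locally constant function on $\Omega^{\Z}$. So the admissible words in $\Omega^{\Z}$ form a compact set $X$, which is nonempty by hypothesis and is invariant under the shift $(\tau\omega)_p=\omega_{p+1}$. Let $\mu$ be an ergodic $\tau$-invariant Borel probability measure on $X$.

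The expected number of arcs landing at $0$ is
\[
\sum_{1\le n<\infty}\mu(\omega_{-n}=n)=\sum_{1\le n<\infty}\mu(\omega_0=n)\le1.
\]
Thus, almost surely, only finitely many arcs land at each integer. Let $\xi(\omega)$ be the number of arcs starting at $0$ minus the number landing at $0$. It is integrable, with mean $\alpha=\mu(\omega_0=\infty)\ge0$. Put $\xi_n(\omega)=\sum_{s=0}^{n-1}\xi(\tau^s\omega)$, so that $\xi_n/n\to\alpha$ almost surely.

For $i\le0\le j$ and a word $u$ on $[i,j]$, let $E(u)$ be the set of $\omega\in X$ that agree with $u$ on $[i,j]$ and in which no arc starting before $i$ lands in $[0,j]$. These form a countable family of Borel sets. We claim that almost every $\omega$ has the following property: if $\omega\in E(u)$, then there are infinitely many $n>0$ with $\tau^n\omega\in E(u)$ and, when $\alpha=0$, also with $\xi_n(\omega)=0$.

For $\alpha>0$ this is Poincar\'e's theorem. For $\alpha=0$, let $E'$ be the set of points of $E(u)$ for which there is no such $n$ at all. The integers $\xi_s(\omega)$ with $s\ge0$ and $\tau^s\omega\in E'$ are pairwise distinct. Since $\xi_n=o(n)$, almost every orbit visits $E'$ with frequency zero, and so $\mu(E')=0$. Hence almost every orbit avoids $E'$, and the claim follows by iteration.

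Fix an $\omega$ with all of these almost sure properties. For $j\ge k$, call $i\le0$ a \emph{base} for $j$ if $\omega_i\in A$ and no arc starting before $i$ lands in $[0,j]$. Every $j\ge k$ has arbitrarily negative bases. For a base $i$, put $b(i,j)=\prod_{p=0}^jr(i,p)$. This is a nonempty product, so it lies in $K$. It is a right factor of $v(i,j)$, so it does not lie in $N$. Take $b_0$ to be any $b(i,j)$.

Suppose that $b_m=b(i,j)$, and let $u$ be the restriction of $\omega$ to $[i,j]$. Choose $n>j$ such that $\tau^n\omega\in E(u)$ and $g_m:=\xi_n(\omega)$ satisfies $g_m\ge g_0+\cdots+g_{m-1}$. This is possible for $\alpha>0$ because $\xi_n\to\infty$, and for $\alpha=0$ we take every $g_m$ to be $0$. Choose a base $i'\le i$ for $n+j$, and put $b_{m+1}=b(i',n+j)$.

Let $H(p)$ be the number of arcs that start in $[i',p)$ and land at or beyond $p$. Let $H_u$ be the number of arcs of $u$ that start in $[i,0)$ and land at or beyond $0$. An arc starting in $[i',i)$ either lands before $0$ or passes over all of $[0,j]$, and $h_m:=H(0)-H_u$ arcs do the latter. So the factors of $b_{m+1}$ with $0\le p\le j$ have product $\sigma^{h_m}(b_m)$. Since $\tau^n\omega\in E(u)$, the factors with $n\le p\le n+j$ likewise have product $\sigma^{H(n)-H_u}(b_m)$. Finally, $H(p+1)-H(p)=\xi(\tau^p\omega)$ for $0\le p<n$, because $i'$ is a base for $n+j$. Thus $H(n)-H(0)=g_m$, and \eqref{eq:seq} holds.
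\end{proof}

For $q$-skew derivations we need a repetition in which the two blocks carry the same power of $\sigma$. Here a simpler alphabet is enough. Consider words in the letters $x$ and $(a,j)$, where $a\in A$ and $j\in\N$. Define their \emph{height} additively by $\hgt(x)=1$ and $\hgt(a,j)=-j$. Call a word \emph{positive} if all of its prefixes have nonnegative height. There are only finitely many positive words of each length. Subwords are always understood to be contiguous.

\begin{prop}\label{prop:climb}
Let $\cL$ be a set of such words that is closed under taking subwords. Suppose that for each $L$ there is an $n(L)$ such that every word in $\cL$ of length $n(L)$ has a subword of height less than $-L$. Then, for each $\ell\ge1$, every sufficiently long positive word in $\cL$ has a subword $ucu$, where $u$ is positive of length $\ell$ and $\hgt(uc)=0$.
\end{prop}

\begin{proof}
View a positive word as a path starting at height $0$. A \emph{climb} of $[h,h+\ell]$ is a subword that goes from height $h$ to height $h+\ell$ without leaving this interval. A climb is positive and has length at least $\ell$. As upward steps have size one, any passage from height at most $h$ to height at least $h+\ell$ contains a climb of $[h,h+\ell]$.

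We claim that, for all $m\ge2$ and $\ell\ge1$, every sufficiently long positive word in $\cL$ contains $m$ disjoint climbs of a single interval of length $\ell$. Let $m=2$. During the first $n(\ell)$ steps the path falls from some height $M$ to below $M-\ell$, where $\ell<M\le n(\ell)$. It has climbed $[M-\ell,M]$ before this fall. During the next $n(n(\ell))$ steps it falls by more than $n(\ell)$, so it must reach a height above $M$. This gives the second climb.

Now suppose that the claim holds for $m$ and $\ell$ with words of length at least $\ell_1$. A sufficiently long word contains two disjoint climbs of an interval $I$ of length $\ell_1$. The first contains $m$ disjoint climbs of a subinterval of $I$ of length $\ell$, and the second contains one more. This proves the claim.

Take $m$ larger than the number of positive words of length $\ell$. Then two of the $m$ climbs have the same prefix $u$ of length $\ell$, and these two copies of $u$ start at the same height.
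\end{proof}

\section{Proofs of Theorems \ref{thm:PI} and \ref{thm:Baer}}

Call a $\sigma$-ideal $P\ne R$ \emph{$\sigma$-prime} if $IJ\subseteq P$ implies $I\subseteq P$ or $J\subseteq P$ for all $\sigma$-ideals $I$ and $J$. In the next two lemmas, $R$ is a nil ring satisfying \eqref{eq:PI}, $P$ is a $\sigma$-prime ideal, and $Q=R/P$. We put
\[
Z=\{c\in Q: \sigma^h(c)\text{ is central in $Q$ for all }h\ge0\},
\]
and we let $C$ be the preimage of $Z$ in $R$. A $\sigma$-stable subset $V$ of $Z$ generates the $\sigma$-ideal $VQ^1$. Consequently a product of nonzero $\sigma$-stable subsets of $Z$ is nonzero.

Recall that a T-ideal is \emph{verbally prime} if, whenever it contains the product of two T-ideals, it contains one of them. We use the following theorem of Belov \cite{Be}, who credits its first proof to Kemer: \emph{a nonzero PI algebra over an infinite field whose ideal of identities is verbally prime has a central polynomial}, that is, a polynomial that is not an identity and takes only central values.

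Fix $l\ge1$. In the commutative ring $\Gamma=Z^1\otimes_{\Z}Z^1$, let $\fa_j$ be the ideal generated by the elements $1\otimes c-\sigma^j(c)\otimes1$ with $c\in Z$. For $0\le j\le l$, let $\fe_j$ be the product of the $\fa_i$ with $0\le i\le l$ and $i\ne j$. Finally, let
\[
V_l=\Bigl\{\prod_{0\le i<j\le l}\bigl(\sigma^j(c_{ij})-\sigma^i(c_{ij})\bigr): c_{ij}\in Z\Bigr\}.
\]

\begin{lem}\label{lem:centre}
The set $V_l$ is a nonzero $\sigma$-stable subset of $Z$. Both $V_l\otimes1$ and $1\otimes V_l$ are contained in $\fe_0+\cdots+\fe_l$.
\end{lem}

\begin{proof}
We first show that $Z\neq0$. If $Q$ has an element of prime additive order $p$, then $pQ=0$, since the $\sigma$-ideals $pQ$ and $\{r:pr=0\}$ have product zero. So $Q$ is torsion-free over $\Lambda_0$, where $\Lambda_0$ is $\Z$ or $\mathbb{F}_p$. Let $\Lambda$ be the field of fractions of $\Lambda_0[t]$, and extend $\sigma$ linearly to the PI algebra $Q'=Q[t]\otimes_{\Lambda_0[t]}\Lambda$. If $I$ is a nonzero $\sigma$-stable algebra ideal of $Q'$, the leading coefficients of the elements of $I\cap Q[t]$, together with $0$, form a nonzero $\sigma$-ideal of $Q$. Hence any two such ideals $I$ have nonzero product. The values of a T-ideal in $Q'$ form a $\sigma$-stable ideal, so the ideal of identities of $Q'$ is verbally prime. Let $c$ be a nonzero value of a central polynomial of $Q'$. Each $\sigma^h(c)$ is again a value, and so is central. A nonzero scalar multiple of $c$ lies in $Q[t]$, and its coefficients lie in $Z$.

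Let $0\ne c\in Z$. If $\sigma^i(c)=\sigma^j(c)$ for some $i<j$, then the $\sigma$-ideal generated by $c$ is generated by finitely many central nilpotent elements. It is then nilpotent, which is impossible. So $V_l$ is a product of nonzero $\sigma$-stable subsets of $Z$, and the first assertion follows.

For $i<j$, the ideal $\fa_i+\fa_j$ contains $(\sigma^j(c)-\sigma^i(c))\otimes1$. It also contains $1\otimes(\sigma^j(c)-\sigma^i(c))$, because
\[
1\otimes\sigma^j(c)\equiv\sigma^{i+j}(c)\otimes1\equiv1\otimes\sigma^i(c)\pmod{\fa_i+\fa_j}.
\]
So $V_l\otimes1$ and $1\otimes V_l$ lie in $\prod_{i<j}(\fa_i+\fa_j)$. In each term of the expansion of this product, at most one of $\fa_0,\ldots,\fa_l$ fails to occur. Hence each term lies in some $\fe_j$.
\end{proof}

The ideal $P$ need not be stable under $\delta$. The polynomial identity provides the following substitute.

\begin{lem}\label{lem:triang}
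If $\theta$ is a composite of at most $l$ maps, each equal to $\sigma$ or $\delta$, then $V_l^{\,ld}$ annihilates the image of $\theta(P^d)$ in $Q$.
\end{lem}

\begin{proof}
Define ring homomorphisms $\rho_n$ from $R^1$ to the $2^n\times2^n$ matrices over $Q^1$ by
\[
\rho_0(r)=r+P,\qquad
\rho_{n+1}(r)=\begin{pmatrix}\rho_n(\sigma(r))&\rho_n(\delta(r))\\0&\rho_n(r)\end{pmatrix},
\]
and put $\rho=\rho_l$. The image of $\theta(r)$ is an entry of $\rho(r)$. Assign weights to the indices inductively, starting from $0$ and adding $1$ on the first block at each step. The diagonal entry of $\rho(r)$ at an index of weight $j$ is $\sigma^j(r)+P$. An off-diagonal entry vanishes unless its row has larger weight than its column.

Let the matrices act on the right of the module $M$ of row vectors over $Q^1$. Let $M_j$ consist of the vectors supported on indices of weight less than $j$, so that $M_0=0$ and $M_{l+1}=M$. Regard $Z^1$ as a ring of scalar matrices, and put $B=Z^1\rho(R^1)$ and $\fn=Z^1\rho(P)$. The ring $B$ preserves each $M_j$. Its ideal $\fn$ satisfies the multilinear identity \eqref{eq:PI}. Also
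\begin{equation}\label{eq:drop}
M_{j+1}\fn\subseteq M_j,\qquad M_{j+1}\bigl(\rho(c)-\sigma^j(c)\bigr)\subseteq M_j\quad(c\in C).
\end{equation}
In particular $\fn^{l+1}=0$.

Define ideals of $B$ by
\[
\cX_j=\{X\in\fn: MX\subseteq M_j,\ M_jX=0\},\qquad \cX=\cX_0+\cdots+\cX_l.
\]
We have $\cX_i\cX_j=0$ for $i\le j$. So a product $X_1\cdots X_d$ with $X_s\in\cX_{j_s}$ is zero unless $j_1>\cdots>j_d$. In the latter case the product in any other order is zero, and \eqref{eq:PI} again gives $X_1\cdots X_d=0$. Thus $\cX^d=0$.

There is a homomorphism $\Gamma\to B/\fn$ sending $z\otimes(c+P)$ to the class of $z\rho(c)$. Applying it to $V_l\otimes 1$, we see from Lemma \ref{lem:centre} that each element of $V_l$ is congruent modulo $\fn$ to a sum of elements $be$, where $b\in B$ and, for some $j$,
\[
e=\prod_{0\le i\le l,\ i\ne j}\bigl(\rho(c_i)-\sigma^i(c_i)\bigr),\qquad c_i\in C.
\]
The factors commute modulo $\fn$, so we may write them in decreasing order of $i$. Then \eqref{eq:drop} gives $Me\subseteq M_{j+1}$ and $M_je=0$, whence $be\fn\subseteq\cX_j$. Therefore $V_l\fn\subseteq\cX+\fn^2$. Iterating gives $V_l^{\,l}\fn\subseteq\cX+\fn^{l+1}=\cX$, and so $V_l^{\,ld}\rho(P^d)\subseteq\cX^d=0$.
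\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PI}]
A product $a_1x^{k_1}\cdots a_nx^{k_n}$ computed in $R[x;\sigma]$ is the term of degree $k_1+\cdots+k_n$ of the same product computed in $R[x;\sigma,\delta]$. This proves the ``only if'' direction.

For the converse, suppose that $R[x;\sigma]$ is locally nilpotent, so that $R$ is nil, and that $R$ satisfies \eqref{eq:PI}. Suppose that some finite set $F\subseteq R[x;\sigma,\delta]$ has $F^n\ne0$ for all $n$. By Zorn's lemma there is an ideal $\fp$ of $S$ that is maximal subject to $F^n\not\subseteq\fp$ for all $n$. Every nonzero ideal of $S/\fp$ contains the image of some $F^n$. Hence $S/\fp$ is prime and has no nonzero locally nilpotent ideals. By \cite[Proposition 10.31]{Lam}, it has no nonzero locally nilpotent one-sided ideals either.

Let $\mathcal{N}$ be the set of $\sigma$-ideals $N$ of $R$ such that $wN\subseteq\fp$ for some $w\in S\setminus\fp$.

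\smallskip
\noindent\emph{Step 1: $N^d\subseteq\fp$ for every $N\in\mathcal{N}$.}
Let $wN\subseteq\fp$ with $w\notin\fp$, and suppose that $N^d\not\subseteq\fp$. Put $K=\sum_\theta R^1\theta(N^d)R^1$, where $\theta$ runs over all words in $\sigma$ and $\delta$, including the empty word. This ideal is stable under $\sigma$ and $\delta$. As $\fp$ is prime, the right ideal $wK[x]$ is nonzero modulo $\fp$, and so it is not locally nilpotent modulo $\fp$. Lemma \ref{lem:expand} and Proposition \ref{prop:rec} now give elements $b_m\in K\setminus N$ satisfying \eqref{eq:seq}.

Let $P\supseteq N$ be a $\sigma$-ideal that is maximal subject to containing no $b_m$. Any strictly larger $\sigma$-ideal contains $b_m$ for all large $m$, and by \eqref{eq:seq} so does the product of two of them. Thus $P$ is $\sigma$-prime. We work in $Q=R/P$. Since $b_0\in K$ and $N\subseteq P$, Lemmas \ref{lem:centre} and \ref{lem:triang} provide a nonzero $\sigma$-stable set $V\subseteq Z$ with $Vb_0=0$. By the maximality of $P$, there is an $m$ with
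\[
b_m\in c_1Q^1+\cdots+c_tQ^1,\qquad c_1,\ldots,c_t\in V.
\]

Suppose first that all of the integers $g_i$ in \eqref{eq:seq} are zero. Then $b_{m+s}$ is a product having $2^s$ factors equal to $\sigma^H(b_m)$, for some $H$. The elements $\sigma^H(c_i)$ are central and generate an ideal that is nilpotent of index bounded independently of $H$. So $b_{m+s}=0$ for large $s$, a contradiction.

Otherwise $\sum g_i$ diverges. For $n>m$ we have
\[
b_n\in\sigma^{H}(b_0)\,Q^1\,\sigma^{H'}(b_m),\qquad H=\sum_{i=0}^{n-1}h_i,\quad H'=\sum_{i=m}^{n-1}(h_i+g_i).
\]
For large $n$ we have $H'\ge H$, and hence $\sigma^{H'}(b_m)\in\sigma^H(V)Q^1$. As $\sigma^H(V)$ is central and annihilates $\sigma^H(b_0)$, we get $b_n=0$. This contradiction completes Step 1.

\smallskip
\noindent\emph{Step 2: $\mathcal{N}$ has a largest element, and this element is $\sigma$-prime.}
A $\sigma$-ideal $N$ with a power contained in $\fp$ belongs to $\mathcal{N}$: if $t\ge 1$ is least with $N^t\subseteq\fp$, take $w\in N^{t-1}\setminus\fp$, or $w=1$ when $t=1$. By Step 1, the set $\mathcal{N}$ is therefore closed under finite sums, and the sum of all its members has $d$th power in $\fp$. This sum is the largest element of $\mathcal{N}$, and from now on we denote it by $P$.

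We have $P\ne R$, since $F^d\subseteq R^dS$. Choose $w\notin\fp$ with $wP\subseteq\fp$, and let $I$ and $J$ be $\sigma$-ideals with $IJ\subseteq P$. If $wI\subseteq\fp$, then $I\subseteq P$. Otherwise $wr\notin\fp$ for some $r\in I$, and $wrJ\subseteq\fp$ gives $J\subseteq P$. So $P$ is $\sigma$-prime. Let $Z$ and $C$ now refer to this ideal, and put
\[
Y=\{u\in S:uP\subseteq\fp\}.
\]
This is a left ideal of $S$ that is not contained in $\fp$, and $YR\subseteq Y$.

\smallskip
\noindent\emph{Step 3: for each $a\in C$, the left ideal $Ya$ is locally nilpotent modulo $\fp$.}
Fix $l\ge1$, and let $Y_l$ consist of the elements of $Y$ of degree at most $l$. It suffices to show that $(Y_la)^{n+1}\subseteq\fp$ for some $n$. Write $u\equiv u'$ when $u-u'\in P[x]+\fp$. Since $YP[x]\subseteq\fp$, we have the following rule: in any product, a factor that is preceded by an element of $Y$ may be replaced by an equivalent one without changing the product modulo $\fp$.

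The $R$-bimodule $E=Y_l/(Y_l\cap(P[x]+\fp))$ is annihilated by $P$ on both sides. So it is a $\Gamma$-module, with $(c'\otimes c)u=c'uc$. For $c\in C$, the map $u\mapsto uc-\sigma^j(c)u$ preserves $P[x]$, and it sends polynomials of degree at most $j$ to polynomials that have degree less than $j$ modulo $P[x]$. Composing such maps for $j=l,\ldots,0$ shows that $\fa_0\cdots\fa_lE=0$. Hence $\fe_jE$ is annihilated by $\fa_j$. Put
\[
U_j=\{u\in Y_l: uc\equiv\sigma^j(c)u\text{ for all }c\in C\},
\]
and let $W$ be the preimage of $V_l$ in $C$. Lemma \ref{lem:centre}, applied to $1\otimes V_l$, gives
\begin{equation}\label{eq:split}
Y_lW\subseteq U_0+\cdots+U_l.
\end{equation}

Using \eqref{eq:LN}, choose $n\ge1$ such that
\begin{equation}\label{eq:a}
a\,\sigma^{j_1}(a)\,\sigma^{j_1+j_2}(a)\cdots\sigma^{j_1+\cdots+j_n}(a)=0\qquad(0\le j_1,\ldots,j_n\le l).
\end{equation}
Let $w=(u_0a)(u_1a)\cdots(u_na)$ with $u_i\in Y_l$, and let $v_1,\ldots,v_n\in W$. We have $u_nav_1\cdots v_n\equiv(u_nv_1)av_2\cdots v_n$. By \eqref{eq:split}, this is equivalent to a sum of terms
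\[
\sigma^j(v_2)\cdots\sigma^j(v_n)\,u_n'a,\qquad u_n'\in U_j.
\]
In each term, $n-1$ elements of $W$ now stand immediately to the right of $u_{n-1}a$, and we can repeat the process. After $n$ steps we find that, modulo $\fp$, the element $wv_1\cdots v_n$ is a sum of products
\[
u_0a\,u_1'a\cdots u_n'a,\qquad u_i'\in U_{j_i}.
\]
In such a product, move the copies of $a$ to the left using the definition of $U_j$. The result is $u_0$ times the left side of \eqref{eq:a} times $u_1'\cdots u_n'$, which is zero.

Thus $wW^n\subseteq\fp$. Also $wP\subseteq\fp$, as $w\in Y$. The $\sigma$-ideal $P+W^nR^1$ strictly contains $P$, because $V_l^{\,n}\ne0$. It is therefore not in $\mathcal{N}$, and so $w\in\fp$. This completes Step 3.

\smallskip
Since $S/\fp$ has no nonzero locally nilpotent left ideals, Step 3 gives $YC\subseteq\fp$. Hence the $\sigma$-ideal $CR^1$ belongs to $\mathcal{N}$, and so $C\subseteq P$. This means that $Z=0$, contrary to Lemma \ref{lem:centre}.
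\end{proof}

For the next proof, recall that a prime radical ring has no sequence of nonzero elements in which each term lies in the square of the ideal generated by the preceding term. Indeed, an ideal that is maximal subject to missing such a sequence is prime.

\begin{proof}[Proof of Theorem \ref{thm:Baer}]
Suppose that $R[x;\sigma,\delta]$ is not locally nilpotent.

(i) There are a finite set $A\subseteq R$ and an integer $k$ such that there are arbitrarily long nonzero products of monomials $ax^i$ with $a\in A$ and $i\le k$. For a word $w$ in the letters $x$ and $(a,j)$, let $\nu(w)\in R^1$ be the ordered product, over its letters $(a,j)$, of the elements $\sigma^h\delta^j(a)$, where $h$ is the height of the prefix ending with that letter. Then $\nu(ww')=\nu(w)\sigma^{\hgt(w)}(\nu(w'))$. Let $\cL$ be the set of words $w$ that do not contain $x^{k+1}$ and satisfy $\nu(w)\ne0$. It is closed under taking subwords. Since $\delta$ is $q$-skew, $x^ha$ is a $\Lambda$-linear combination of the elements $\sigma^{h-j}\delta^j(a)x^{h-j}$ with $0\le j\le h$. Expanding our nonzero products, we see that $\cL$ contains arbitrarily long positive words.

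We check the hypothesis of Proposition \ref{prop:climb}. Suppose that $w\in\cL$ has no subword of height less than $-L$, and write $\nu(w)=\prod_{s=1}^n\sigma^{h_s}\delta^{j_s}(a_s)$. Then $j_s\le L$, $h_{s+1}\le h_s+k$, and $h_t\ge h_s-L$ for $t\ge s$. The integers $h_s'=\min_{t\ge s}h_t$ therefore satisfy
\[
0\le h_s-h_s'\le L,\qquad 0\le h_{s+1}'-h_s'\le k.
\]
So $\nu(w)=\prod_s\sigma^{h_s'}(c_s)$, with each $c_s$ in the finite set $\bigcup_{0\le e,j\le L}\sigma^e\delta^j(A)$. After applying $\sigma^{-h_1'}$, we see that \eqref{eq:LN} bounds $n$, and hence the length of $w$, in terms of $L$.

By Proposition \ref{prop:climb} there are integers $k<\ell_0<\ell_1<\cdots$ such that each positive word in $\cL$ of length $\ell_{m+1}$ has a subword $ucu$, with $u$ positive of length $\ell_m$ and $\hgt(uc)=0$. The positive words in $\cL$ of length $\ell_m$ form a finite nonempty set. K\"onig's lemma therefore gives such words $w_m$ with
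\[
0\ne\nu(w_{m+1})\in R^1\,\sigma^{e_m}\bigl(\nu(w_m)R^1\nu(w_m)\bigr)R^1
\]
for suitable integers $e_m$. The nonzero elements $b_m=\sigma^{-(e_0+\cdots+e_{m-1})}(\nu(w_m))$ of $R$ satisfy $b_{m+1}\in R^1b_mR^1b_mR^1$. This is impossible, as $R$ is prime radical.

(ii) Apply Lemma \ref{lem:expand} and Proposition \ref{prop:rec} with $K=R$, $N=0$, $\fp=0$ and $w=1$. Replacing $b_m$ by $\sigma^{-(h_0+\cdots+h_{m-1})}(b_m)$, we obtain nonzero elements of $R$ with $b_{m+1}=b_mc_m\sigma^{g_m}(b_m)$, where $c_m\in R^1$ and $g_m\ge e_m:=g_0+\cdots+g_{m-1}$. In $R^1[x;\sigma]$, the elements $y_m=b_mx^{e_m}$ satisfy
\[
y_{m+1}=y_m\cdot\sigma^{-e_m}(c_m)x^{g_m-e_m}\cdot y_m.
\]
So some prime ideal of $R^1[x;\sigma]$ does not contain the ideal $R[x;\sigma]$. Its intersection with $R[x;\sigma]$ is a proper prime ideal of that ring, a contradiction.
\end{proof}

\section{Examples}

As in \cite{SZ}, the examples impose relations on widely separated scales. In each case we define the relations by linear functionals, which makes it easy to see that a given element survives.

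\begin{proof}[Proof of Theorem \ref{thm:ex}(a)]
Let $B$ be the free non-unital algebra over the given field on the letters $a$ and $c_t$, $t\in\Z$. It is graded by length, and also by the degree given by $\deg a=2$ and $\deg c_t=1$. For $m\in\Z$, let $D_m$ be the linear map that sends a word to the sum, over its factorizations $uav$, of the words $uc_{m+\deg u}v$. It lowers degree by one and preserves length. For words $u$ and $v$ we have
\begin{equation}\label{eq:Dm}
D_m(uv)=D_m(u)v+uD_{m+\deg u}(v).
\end{equation}
Let $\langle\ ,\ \rangle$ be the bilinear form for which the words are orthonormal. The adjoint $D_m^*$ replaces $uc_{m+\deg u}v$ by $uav$ in all possible ways, and it also satisfies \eqref{eq:Dm}.

Put $\psi_0=1$ and
\[
\psi_{k+1}=\psi_k\bigl(a\psi_kc_{k+1}-c_{k+1-\Delta_k}\psi_ka\bigr)\psi_k,\qquad\Delta_k=2+\deg\psi_k.
\]
Each $\psi_k$ is homogeneous in both gradings and has length $3^k-1$. In particular $\Delta_k\ge2k+2$, so that $k+1-\Delta_k\le-(k+1)$. By induction, $D_m^*\psi_k=0$ for all $m$ and $k$. Indeed, $D_m^*$ sends both terms in the parentheses to $a\psi_ka$ if $m=k+1-\Delta_k$, and sends both to $0$ otherwise. Let
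\[
I=\{r\in B:\langle urv,\psi_k\rangle=0\text{ for all $k$ and all words $u,v$, possibly empty}\}.
\]
This ideal is homogeneous in both gradings. It is stable under each $D_m$, by \eqref{eq:Dm} and the equations $D_n^*\psi_k=0$.

The algebra $B/I$ is locally nilpotent. To see this, let $L\ge1$. For $k\ge L$, each word occurring in $\psi_k$ is a concatenation of words occurring in $\psi_L$, separated by single letters. Each word occurring in $\psi_L$ contains some $c_t$ with $|t|\ge L$. So every word of length $2\cdot3^L$ in $a$ and the $c_t$ with $|t|<L$ lies in $I$.

Let $e_{mn}$, $m,n\in\Z$, be matrix units. Using the grading by degree, put
\[
R=\bigoplus_{m<n}(B/I)_{n-m}\,e_{mn},
\]
and define
\[
\sigma(ue_{mn})=ue_{m+1,n+1},\qquad\delta(ue_{mn})=D_m(u)e_{m+1,n}.
\]
Then $\sigma$ is an automorphism, and $\delta$ is a $\sigma$-derivation by \eqref{eq:Dm}. It is locally nilpotent because it lowers degree. Each $ue_{mn}$ generates an ideal of square zero, so $R$ is prime radical. Since $\sigma$ does not change the entries of a matrix and $B/I$ is locally nilpotent, \eqref{eq:LN} holds. Thus $R[x;\sigma]$ is locally nilpotent.

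Now let $f=ae_{02}x^2\in R[x;\sigma,\delta]$. As every $D_m$ kills every $c_t$, we have
\[
x^Hf=ae_{H,H+2}x^{H+2}+\sum_{t=0}^{H-1}c_te_{H,H+1}x^{H+1}.
\]
By induction, $f^n=\sum_w we_{0,\deg w}x^{\deg w}$. Here $w$ runs over the words of length $n$ such that $0\le t<\deg u$ in every factorization $w=uc_tv$. The only word in $\psi_k$ without a negative subscript is $w_k$, where $w_0=1$ and $w_{k+1}=w_kaw_kc_{k+1}w_k$, and it has coefficient $1$. It occurs in the sum for $n=3^k-1$, because $\deg(aw_j)=\Delta_j>j+1$ for all $j$. So the sum of the words $w$ of length $3^k-1$ and degree $\deg\psi_k$ that occur in $f^n$ pairs to $1$ with $\psi_k$, and it does not lie in $I$. Hence $f$ is not nilpotent.

Finally, $R[x;\sigma,\delta]$ is positively graded by the length of words in $B$, and $f$ is homogeneous. A homogeneous quasi-regular element of a positively graded ring is nilpotent, so $f$ is not quasi-regular.
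\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}(b)]
Let $B$ be the algebra of polynomials over $\mathbb{Q}$ without constant term in commuting variables $t_{h,j}$, where $h\in\Z$ and $j\in\N$. Put $\sigma(t_{h,j})=t_{h+1,j}$ and $D(t_{h,j})=t_{h,j+1}$.

Define a multigraph on $\N$ as follows. For each $L\ge1$ and each multiple $n\ge0$ of $p_L=100^L$, add a \emph{block}, consisting of $2L+1$ edges from each $i\in[n,n+L)$ to each $i'\in[n+p_L/2,\,n+p_L/2+L)$. Let $\Phi_N\in\mathbb{Q}[u_0,\ldots,u_N]$ be the product of the factors $u_{i'}-u_i$ over all edges $i<i'$ within $[0,N]$. Define a linear functional $\phi_N$ on $B$ by
\[
\phi_N(t_{0,j_0}\cdots t_{N,j_N})=(\partial_{u_0}^{j_0}\cdots\partial_{u_N}^{j_N}\Phi_N)(0),
\]
with $\phi_N=0$ on all other monomials. As $\Phi_N$ involves only differences of the variables, $\phi_N\circ D=0$. So the ideal
\[
I=\{r\in B:\phi_N(\sigma^e(r)v)=0\text{ for all }N\in\N,\ e\in\Z,\ v\in B^1\}
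\]
is stable under $\sigma^{\pm1}$ and $D$. Let $R=B/I$.

To verify \eqref{eq:LN}, we may take $A$ to consist of monomials. Enlarging $k\ge 1$, we may assume that each of them is divisible by some $t_{h,j}$ with $|h|,j\le k$. A product as in \eqref{eq:LN} is then divisible by a product of $n$ variables $t_{h,j}$ with $j\le k$, in which successive first subscripts differ by at most $L:=3k$. Suppose that it is not in $I$. Then a shift of it divides a monomial on which some $\phi_N$ is nonzero, and so the shifted first subscripts are distinct elements of $[0,N]$. If $n>2p_L$, they include vertices $i$ and $i'$ on opposite sides of a block belonging to $L$. The corresponding second subscripts have sum at most $2k<2L+1$. This is impossible, since $(u_{i'}-u_i)^{2L+1}$ divides $\Phi_N$. Thus $R[x;\sigma]$ is locally nilpotent.

In the variables $s_p=u_p-u_{p-1}$, an edge $i<i'$ contributes the factor $s_{i+1}+\cdots+s_{i'}$ to $\Phi_N$. To each of the $L^2(2L+1)$ edges of the block given by $L$ and $n$, assign a different $p\in[n+L,\,n+p_L/2]$ with $2$-adic valuation exactly $L$. There are enough such integers, and no $p$ is assigned to two edges of the multigraph. Hence $\Phi_N$ contains a monomial $s_1^{k_1}\cdots s_N^{k_N}$ with all $k_p\in\{0,1\}$ and with positive coefficient.

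Let $f=t_{0,0}x$. The coefficient of $x^{N+1}y^0$ in $fy^{k_1}fy^{k_2}\cdots fy^{k_N}f$ is the image of
\[
t_{0,0}\,D^{k_1}\bigl(t_{1,0}\,D^{k_2}(\cdots D^{k_N}(t_{N,0})\cdots)\bigr).
\]
Since $\partial_{s_p}=\partial_{u_p}+\cdots+\partial_{u_N}$, the value of $\phi_N$ on this element is the positive coefficient just found. So the subring of $R[x;\sigma][y;D]$ generated by $f$ and $fy$ is not nilpotent.
\end{proof}

\end{document}
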